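\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\cd}{\nabla}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}

\begin{document}

\title[Pinched submanifolds via surgery at regular times]{Quadratically pinched submanifolds of the sphere via surgery at regular times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Langford--Lynch--Nguyen classification of quadratically pinched submanifolds of the sphere: a closed connected $n$-dimensional submanifold of $S^{n+\ell}_K$ satisfying $|A|^2<\frac{1}{n-2}|H|^2+4K$ if $n\ge 8$, or $|A|^2<\frac{4}{3n}|H|^2+\frac n2K$ if $n=5,6,7$, is diffeomorphic to $S^n$ or to a connected sum of $S^{n-1}$-bundles over $S^1$. We run mean curvature flow and, at regular time intervals, cut a maximal disjoint family of necks of a fixed size. A much thinner neck can then never form, because it would have been cut earlier. The proof needs no codimension estimate, no integral estimates and no neck continuation theorem, and it quotes nothing from the theory of flows with surgery. For $n=5,6$ the hypothesis is weaker than the original one.
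\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Simons \cite{Si68} discovered that a closed minimal submanifold of a round sphere is totally geodesic if its second fundamental form $A$ is small enough. By Li--Li \cite{LiLi}, the bound $|A|^2<\frac{2n}{3}K$ suffices in the sphere $S_K^{n+\ell}$ of curvature $K$. Mean curvature flow turns such gap theorems into topological statements about submanifolds with arbitrary mean curvature vector $H$. The relevant conditions are
\begin{equation}\label{eq:pinching}
|A|^2<\frac{1}{n-m}|H|^2+2mK ,
\end{equation}
which become weaker as $m$ increases. For $m=1$ and $n\ge4$, the flow converges to a round point or to a great sphere. This is due to Huisken \cite{Hu87} for hypersurfaces, and to Baker \cite{Baker} and Baker--Nguyen \cite{BaNg}, following Andrews--Baker \cite{AnBa}, in general. For $m>1$ necks can form. Langford, Lynch and Nguyen \cite{LLN} used a flow with surgery to determine the resulting topology (see \cite{LaNg} for hypersurfaces). We give a simpler proof of their theorem, in the following form. Here $S^1\ttimes S^{n-1}$ is the mapping torus of a reflection of $S^{n-1}$.

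\begin{theorem}\label{thm:main}
Let $X:M^n\to S_K^{n+\ell}$, $n\ge5$, $\ell\ge 1$, be an immersion of a closed connected manifold satisfying \eqref{eq:pinching} with $m=\min\{2,\frac n4\}$; that is,
\[
|A|^2<\begin{cases}\frac1{n-2}|H|^2+4K&\text{if } n\ge8,\smallskip\\ \frac4{3n}|H|^2+\frac n2K&\text{if } n=5,6,7.\end{cases}
\]
Then $M$ is diffeomorphic to $S^n$ or to a connected sum of finitely many copies of $S^1\times S^{n-1}$ and $S^1\ttimes S^{n-1}$. If $M$ is orientable, the twisted summands do not occur.
\end{theorem}

For $n\ge7$ this is the hypothesis of \cite[Theorem 1.1]{LLN}. For $n=5,6$ that theorem requires the smaller value $m=\frac{n(n-1)}{3(n+1)}$. As noted there, the products $S^2\times S^{n-2}\subset S^{n+1}$ show that $m$ cannot exceed $2$. Shrinking a submanifold of $\R^{n+\ell}$ into a normal coordinate chart, we also recover the Euclidean classifications of Lynch--Nguyen \cite{LyNg} and Lynch \cite{Ly}.

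The statement in \cite{LLN} lists only $S^1\times S^{n-1}$, so it must be read either with $M$ orientable or with twisted handles allowed, as they are in \cite{LyNg}. Indeed, the map
\[
\R\times S^{n-1}\ni(s,\omega)\mapsto\big(\sqrt{1-\tau^2}\,e^{2is},\ \tau\omega_1e^{is},\ \tau\omega_2,\dots,\tau\omega_n\big)
\]
descends to an embedding of $S^1\ttimes S^{n-1}$ in $S_1^{n+2}$. As $\tau\to0$, its rescalings by $\tau^{-1}$ converge to the unit cylinder about every point. So, given $m\in(1,2]$, it satisfies \eqref{eq:pinching} for small $\tau$.

The proof in \cite{LLN} extends Naff's codimension estimate \cite{Naff} to the sphere, and then obtains a cylindrical estimate from a Poincar\'e-type inequality and Stampacchia iteration. It concludes by invoking the surgery theory of Huisken--Sinestrari \cite{HuSi} and its high codimension version \cite{LyNg}, including the neck continuation theorem. The pinching also implies positive isotropic curvature \cite{GuXu}, so the problem can be approached through the deep theory of that condition; see \cite{Br}, and \cite{ChWa} for its present state. For simply connected submanifolds, see also \cite{LXZ}.

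We work with a single function $\mu$, the value of $m$ which makes \eqref{eq:pinching} an equality. It equals $0$ on spheres and $1$ on cylinders, it obeys the maximum principle, and cutting a neck does not increase its maximum. We fix a small $r$ and, at times spaced by a small multiple of $r^2$, cut a maximal disjoint family of necks with radii in $[r,2r]$. A blow-up at a scale much larger than $r$, where no surgery is visible, shows that $\mu\le1+o(1)$ at high curvature. By the strong maximum principle, a point of high curvature with $\mu$ close to $1$ then lies on an almost exact shrinking cylinder. If its radius were much smaller than $r$, we could follow it back in time to a neck of radius between $r$ and $2r$ which escaped being cut. Hence $\mu$ stays below $1$ wherever the curvature is much larger than $r^{-1}$, and only round spheres can become singular. In particular, we never have to find necks enclosing a region of high curvature, or to recognise such a region.

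This surgery rule and the backward argument (Proposition \ref{prop:thin}) appear to be new. The other ingredients adapt known ideas, and we prove them in full. Proposition \ref{prop:mu} is a form of the pinching computation of \cite{AnBa,Baker,LLN}; that an elementary commutator bound suffices for it was observed in Euclidean space by Lynch \cite{Ly}. For smooth flows, Nguyen \cite{Ng} derived the derivative estimates directly from pinching and then, following White \cite{Wh}, obtained the cylindrical estimate by blowing up. Lemma \ref{lem:detect} follows that argument and the neck detection lemma of \cite{HuSi}. The bending in Lemma \ref{lem:cut} goes back to Hamilton \cite{Ha} and \cite{HuSi}, and its conclusions resemble the surgery axioms of Haslhofer--Kleiner \cite{HaKl}.

\section{Preliminaries}

\subsection{Submanifolds}

Consider an immersed $n$-dimensional submanifold, $n\ge 5$, of a sphere or Euclidean space of curvature $K\ge0$. Balls and distances in submanifolds are always intrinsic. At a given point, choose an orthonormal normal frame $\nu_1,\dots,\nu_\ell$ with $H=|H|\nu_1$ (any frame if $H=0$). Put $A_i=\langle A,\nu_i\rangle$, $h=A_1$ and $\hat A=A-h\nu_1$. Then $A_2,\dots,A_\ell$ are trace-free. Trace-free parts are marked with a ring.

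For $m<n$ set
\[
Q_m=|A|^2-\frac{1}{n-m}|H|^2-2mK .
\]
Suppose that $Q_{n/4}<0$. Then $|H|^2+K>0$, so $\pd_mQ_m<0$. Since $Q_0=|\mathring A|^2\ge0$, there is a unique $\mu\in[0,\frac n4)$ with $Q_\mu=0$. We call it the \emph{pinching index}. It is a smooth, scale invariant function of $(|A|^2,|H|^2,K)$, and \eqref{eq:pinching} says that $\mu<m$. If $K=0$, then $\mu=n-|H|^2/|A|^2$, an expression which equals $k$ on $S^{n-k}\times\R^k$.

\subsection{Mean curvature flow}

Under mean curvature flow, $\pd_tX=H$, one has $\pd_tg=-2\langle H,A\rangle$ and the following standard equations \cite{AnBa,Baker}:
\begin{align}
\tfrac12\heat|A|^2&=-|\cd A|^2+\sum_{i,j}\big(\langle A_i,A_j\rangle^2+|[A_i,A_j]|^2\big)+2K|H|^2-nK|A|^2,\label{eq:A}\\
\tfrac12\heat|H|^2&=-|\cd H|^2+|h|^2|H|^2+nK|H|^2,\label{eq:H}\\
(\cd_t-\Delta)\cd^kA&=K\ast\cd^kA+\sum_{a+b+c=k}\cd^aA\ast\cd^bA\ast\cd^cA .\label{eq:DA}
\end{align}
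The Codazzi equation gives $|\cd H|^2\le\frac{n+2}3|\cd A|^2$ (see \cite{AnBa}), and hence
\begin{equation}\label{eq:Kato}
|\cd A|^2-\tfrac1{n-m}|\cd H|^2\ge\tfrac{5n-8}{9n}|\cd A|^2\ge\tfrac13|\cd A|^2\qquad\text{for } m\le\tfrac n4 .
\end{equation}
Besides the scalar maximum principle, we use three standard facts about submanifolds and their flows.

\begin{itemize}
\item[(F1)] The flow of a closed submanifold exists for a short time, and continues for as long as $|A|$ stays bounded \cite{AnBa,Baker}.

\item[(F2)] Consider flows in spheres of curvature $K_j\to K\ge0$, defined on $B_j\times[-s,0]$, where $B_j$ is a ball of radius $R$ in a closed submanifold at time $0$. If $A$, $\cd A$ and $\cd^2A$ are uniformly bounded, then a subsequence converges locally smoothly, in the pointed sense and for $t\in(-s,0]$, to a flow in the space of curvature $K$. (Apply interior Schauder estimates to local graphs, and then the compactness theorem for immersions \cite{Breu}.) If the same bounds hold for every $R$ when $j$ is large, a diagonal subsequence has a complete connected limit. If this limit is compact, then for large $j$ it is diffeomorphic to the component of the base point.

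\item[(F3)] A complete connected submanifold of Euclidean space with $H\ne0$, $\hat A=0$ and $\cd A=0$ covers a round $S^{n-k}\times\R^k$. Indeed, $\nu_1$ is parallel, so the subspace $TM\oplus\R\nu_1$ is constant, and the classification of hypersurfaces with parallel second fundamental form \cite{La} applies. The covering is trivial if $k\le1$.
\end{itemize}

\section{Estimates for smooth flows}

\subsection{The pinching estimate}

We first show that the pinching index is a subsolution of a heat equation with drift.

\begin{proposition}[Evolution of the pinching index]\label{prop:mu}
On any mean curvature flow with $Q_{n/4}<0$ there is a smooth vector field $V$ such that
\[
\heat\mu\le\langle V,\cd\mu\rangle-\frac2w\Big(\tfrac13|\cd A|^2+\big(|\hat A|^2-2\mu K\big)^2+2\mu(n-4\mu)K^2\Big),
\]
where $w=(n-\mu)^{-2}|H|^2+2K>0$.
\end{proposition}

\begin{proof}
Since $w=-\pd_mQ_m|_{m=\mu}$, differentiating $Q_\mu=0$ gives
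\[
\heat\mu=\langle V,\cd\mu\rangle+w^{-1}\big(\heat Q_m\big)\big|_{m=\mu}
\]
for a smooth $V$. Fix a point, let $m$ be the value of $\mu$ there, and put $a=\frac1{n-m}$ and $y=|\hat A|^2$. The equation $Q_m=0$ reads
\begin{equation}\label{eq:zero}
|h|^2-a|H|^2=2mK-y .
\end{equation}
For symmetric matrices $B$ and $C$, with $B=\operatorname{diag}(b_1,\dots,b_n)$, we have
\[
\langle B,C\rangle^2+|[B,C]|^2=\Big(\sum_pb_pC_{pp}\Big)^2+\sum_{p\ne q}(b_p-b_q)^2C_{pq}^2\le2|B|^2|C|^2 .
\]
When $h$ is paired with $A_i$, $i\ge2$, it can be replaced by $\mathring h$. So the sum in \eqref{eq:A} is at most $|h|^4+4|\mathring h|^2y+2y^2$. Since $an-1=am$, the terms of $\frac12\heat Q_m$ containing $K$ add up to
\[
K\big(2|H|^2-n|A|^2-an|H|^2\big)=-2mK\big(a|H|^2+nK\big).
\]
Using \eqref{eq:Kato}, \eqref{eq:zero} and $3a\le\frac4n$, we obtain
\begin{align*}
\tfrac12\heat Q_m+\tfrac13|\cd A|^2
&\le|h|^2(2mK-y)+4|\mathring h|^2y+2y^2-2mK\big(a|H|^2+nK\big)\\
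&=2mK(2mK-y-nK)+y\big(3|h|^2-\tfrac4n|H|^2+2y\big)\\
&\le2mK(2mK-y-nK)+y(6mK-y)\\
&=-(y-2mK)^2-2m(n-4m)K^2.\qedhere
\end{align*}
\end{proof}

\subsection{The derivative estimates}

Set $W=-Q_{n/4}$ and $u_k=|\cd^kA|^2/W^{k+1}$.

\begin{proposition}[Derivative estimates (cf.\ \cite{HuSi,Ng})]\label{prop:der}
Let $K=1$ and $m_0<\frac n4$. For every sufficiently large $\alpha$ there is $N>0$ such that, for every sufficiently large $\beta$, the pair of inequalities
\begin{equation}\label{eq:der}
u_1\le\alpha,\qquad u_2+Nu_1\le\beta
\end{equation}
is preserved by all closed mean curvature flows with $\mu\le m_0$.
\end{proposition}

\begin{proof}
The function $W=Q_\mu-Q_{n/4}$ is comparable to $|H|^2+1$, and hence to $|A|^2+1$, with constants depending only on $n$ and $m_0$. By \eqref{eq:A}, \eqref{eq:H} and \eqref{eq:Kato},
\[
\tfrac23|\cd A|^2-CW^2\le\heat W\le2|\cd A|^2+CW^2 .
\]
By \eqref{eq:DA}, $\heat|\cd A|\le CW|\cd A|$ where $\cd A\ne0$. So at a positive spatial maximum of $\sqrt{u_1}=|\cd A|/W$,
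\[
\heat\sqrt{u_1}\le W\sqrt{u_1}\,\big(C-\tfrac23u_1\big).
\]
Thus $u_1\le\alpha$ is preserved if $\alpha$ is large.

Now assume $u_1\le\alpha$, and let constants depend on $\alpha$. Then $|\cd W|\le CW^{3/2}$ and $|\heat W|\le CW^2$. For $k=1,2$, equation \eqref{eq:DA} and the product rule give
\[
\heat u_k\le W\big(-2u_{k+1}+C\sqrt{u_ku_{k+1}}+Cu_k+C\big)\le W\big(-u_{k+1}+C'u_k+C'\big).
\]
With $N=C'+1$, the function $U=u_2+Nu_1$ therefore satisfies $\heat U\le W(C''-U)$. Any $\beta>C''$ will do.
\end{proof}

\section{Estimates for surgically modified flows}

From now on $X:M\to S_1^{n+\ell}$ is as in Theorem \ref{thm:main}, scaled so that $K=1$. We put
\[
m_0=\max_M\mu<\min\{2,\tfrac n4\}\qquad\text{and}\qquad\lambda_0=1+\max_M|A| .
\]

\subsection{Cutting a neck}

Let $Y_0(\omega,z)=(\omega,z,0)\in\R^n\times\R\times\R^{\ell-1}$, with $\omega\in S^{n-1}$, parametrise the unit cylinder.

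\begin{definition}
A \emph{$\delta$-neck of radius $\rho$} in an immersed submanifold $X':M'\to S_1^{n+\ell}$ is an embedding $\Psi:S^{n-1}\times[-1,1]\to M'$ with the following property. In some chart of $S_1^{n+\ell}$ with image $B_{10}(0)\subset\R^{n+\ell}$, the ambient metric multiplied by $\rho^{-2}$ is $\delta$-close in $C^4$ to the Euclidean metric, and $Y=X'\circ\Psi$ is $\delta$-close in $C^4$ to $Y_0$.
\end{definition}

To \emph{cut} the neck is to cut $M'$ open along the central sphere $\{z=0\}$, and to attach a closed $n$-ball to each side by the parametrisation $\Psi(\cdot,0)$. We call the two balls \emph{caps}. Nothing is removed. The images of the caps will cross, which is harmless for immersions.

\begin{lemma}[Surgery]\label{lem:cut}
There are $\delta>0$ and $L\ge n$, depending only on $n$ and $\ell$, with the following property. If $r\le\delta$ and a $\delta$-neck of radius $\rho\in[r,2r]$ is cut, then the immersion extends smoothly over the caps so that:
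\begin{enumerate}[\upshape(i)]
\item the maximum of $\mu$ on the caps is at most its maximum on the neck;
\item $L^{-1}\le r|A|\le L$ and $r^2|\cd A|+r^3|\cd^2A|\le L$ on the neck and on the caps;
\item the neck and each cap have diameter at most $Lr$, and each cap contains a point where $\mu<\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the chart with the rescaled metric, whose curvature is $\rho^2\le4\delta^2$. By symmetry it suffices to cap the side $z\le0$.

Let $v$ be the smooth function with $v=0$ for $z\le0$ and $v''=e^{-1/z}$ for $z>0$. The model cap is the smooth rotationally symmetric disc
\[
D=\{(x,z,0):|x|^2+v(z)=1,\ z\ge0\},
\]
which we identify with a ball by geodesic polar coordinates about its tip. The tip lies at a height between $1$ and $4$, and is an umbilic point with $A\neq0$. Elsewhere $D$ is parametrised by $Z(\omega,z)=(f(z)\omega,z,0)$, where $f=\sqrt{1-v}$. Its Euclidean principal curvatures are a positive multiple of $(\sigma,1,\dots,1)$, where
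\[
\sigma=\frac{-ff''}{1+f'^2}=\frac{f'^2+v''/2}{1+f'^2}\in(0,1)\qquad\text{for } z>0 .
\]
For such principal curvatures,
\begin{equation}\label{eq:sigma}
\mu=\frac{(n-1)(1-\sigma)^2}{n-1+\sigma^2}.
\end{equation}
So $\mu<1$ on $D\cap\{z>0\}$, and $\mu=0$ at the tip.

Fix a cutoff function $\chi(z)$ equal to $1$ for $z\le\frac12$ and to $0$ for $z\ge\frac34$. Immerse the cap by
\[
\widetilde Y=Z+\chi\,(Y-Y_0).
\]
This joins $Y$ smoothly along $z=0$ and is $C\delta$-close to $D$ in $C^4$. Thus (ii) and (iii) hold for a fixed $L$ and all small $\delta$.

To prove (i), first take $0<z\le\frac12$. There $\widetilde Y=Y-\phi\,\omega$, where $\phi=1-f$ and $\omega$ stands for $(\omega,0,0)$. We have $0\le\phi\le v$, $0\le\phi'\le v'$ and $\phi''\ge v''/2>0$. Moreover $v\le zv'\le z^2v''$, because $v''$ is increasing. Hence the $2$-jet of $-\phi\,\omega$ is $\phi''\,(J+O(z))$, where $J$ is the jet whose only nonzero entry is the second $z$-derivative $-\omega$.

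Now $\mu$ depends smoothly on the $2$-jet of the immersion, the $1$-jet of the ambient metric, and $K$. Adding $\sigma J$ to the jet of $Y_0$ produces the Euclidean principal curvatures $(\sigma,1,\dots,1)$, and the derivative of \eqref{eq:sigma} at $\sigma=0$ is $-2$. Consequently
\[
\frac{d}{ds}\,\mu[Y-s\phi\,\omega]=\big(-2+o(1)\big)\phi''\qquad(0\le s\le1),
\]
where $o(1)\to0$ uniformly as $(\delta,z)\to0$. So there is $z_0>0$ such that $\mu[\widetilde Y]\le\mu[Y]$ on $\{0\le z\le z_0\}$ for all small $\delta$.

On the compact set $D\cap\{z\ge z_0\}$ we have $\mu\le1-2c$ for some $c>0$. After decreasing $\delta$, we get $\mu\le1-c$ on that part of the cap and $\mu\ge1-c$ on the neck. This proves (i).
\end{proof}

We fix these $\delta$ and $L$, and say \emph{neck} for $\delta$-neck.

\subsection{The surgery rule}

Let $\theta>0$ be a constant, to be fixed in \eqref{eq:theta}.

\begin{definition}\label{def:flow}
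For $0<r\le\delta$ put $t_k=k\theta r^2$. The \emph{surgically modified flow} $\F_r$ starts from $X$ at time $0$ and repeats the following steps for $k=0,1,2,\dots$
\begin{enumerate}
\item Discard all components diffeomorphic to $S^n$, and call the remainder $M_k$. If $M_k$ is empty, the flow \emph{terminates}.
\item Evolve $M_k$ by mean curvature flow on $[t_k,t_{k+1}]$. This is the $k$-th \emph{stage}.
\item At time $t_{k+1}$, choose a maximal family of pairwise disjoint necks with radii in $[r,2r]$, and cut them all as in Lemma \ref{lem:cut}.
\end{enumerate}
If a stage becomes singular, the construction stops with that stage, defined on its maximal half-open interval.
\end{definition}

The families in (3) may be empty. They are finite, since each neck has volume at least $cr^n$. We fix one $\F_r$ for each $r$ and regard it as the disjoint union of its stages. Its time slices are ordered, with the last slice of a stage coming before the first slice of the next. Caps are regarded as subsets of first slices.

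A point $(x,t)$ is \emph{traced back} by fixing $x$ and decreasing $t$. A point of a first slice which is not in a cap is identified with a point of the preceding slice, so tracing can be stopped only by a cap or by time $0$. The immersion is unchanged outside the caps. Hence an open set which can be traced back for some time carries a smooth mean curvature flow during that time.

\begin{proposition}[Uniform estimates]\label{prop:uniform}
The maximum of $\mu$ over the slices of $\F_r$ is nonincreasing, so $\mu\le m_0$. There is $\Lambda\ge1$, independent of $r$ and $\theta$, such that $|\cd^kA|^2\le\Lambda(|A|^2+1)^{k+1}$ for $k=1,2$, and
\begin{equation}\label{eq:Lip}
\big|\cd|A|^{-1}\big|+\big|\pd_t|A|^{-2}\big|+|A|^{-2}|\pd_t\mu|\le\Lambda\qquad\text{wherever } |A|\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from Proposition \ref{prop:mu} and Lemma \ref{lem:cut}(i). By Lemma \ref{lem:cut}(ii), $u_1$ and $u_2$ are uniformly bounded on caps. So we can choose $\alpha$, and then $\beta$, such that \eqref{eq:der} holds at time $0$ and on all caps. By Proposition \ref{prop:der} it then holds everywhere. Equation \eqref{eq:DA} with $k=0$ now gives $|\cd_tA|\le CW^{3/2}$. This implies \eqref{eq:Lip}, since $\pd_t\mu=w^{-1}\pd_tQ_m|_{m=\mu}$ and $w$ is comparable to $W$.
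\end{proof}

We now fix
\begin{equation}\label{eq:theta}
\e=\frac1{8\Lambda}\qquad\text{and}\qquad\theta=\frac{\e}{32L^2}.
\end{equation}
The next lemma lets us ignore the surgeries at curvature scales away from $r^{-1}$.

\begin{lemma}[Separation of scales]\label{lem:scales}
Let $\lambda>3\lambda_0$ and $p\in\F_r$.
\begin{enumerate}[\upshape(i)]
\item If $\frac\lambda2\le|A|(p)\le2\lambda$, then $\frac\lambda3<|A|<3\lambda$ while $p$ is traced back for time at most $\e\lambda^{-2}$.
\end{enumerate}
Suppose in addition that $r\lambda\le\frac1{4L}$ or $r\lambda\ge4L$.
\begin{enumerate}[\upshape(i)]
\setcounter{enumi}{1}
\item If $\frac\lambda2\le|A|(p)\le2\lambda$, then $p$ can be traced back for time $\e\lambda^{-2}$.
\item If $|A|(p)\ge\lambda$, then there is $q\in\F_r$ with $|A|(q)=\lambda$ and $\mu(q)\ge\mu(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the quantity $\lambda^2|A|^{-2}$ starts in $[\frac14,4]$ and, by \eqref{eq:Lip}, changes by at most $\frac18$. For (ii), the bounds in (i) keep the trajectory away from time $0$ and, by Lemma \ref{lem:cut}(ii), away from the caps.

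For (iii), consider the compact set of points with $|A|\ge\lambda$ in the slices up to that of $p$. Let $q$ be an earliest point at which $\mu$ attains its maximum over this set, and suppose that $|A|(q)>\lambda$. By Proposition \ref{prop:mu} and the strong maximum principle, $q$ lies in the first slice of a stage. This is not the initial slice, since $\lambda>\lambda_0$. So $q$ lies in a cap, for otherwise it would also occur in the preceding slice. Then $r\lambda<L$, which forces $r\lambda\le\frac1{4L}$. The neck which produced the cap therefore lies in $\{|A|\ge\lambda\}$, and by Lemma \ref{lem:cut}(i) it contains an earlier maximum point. This contradiction shows that $|A|(q)=\lambda$.
\end{proof}

\subsection{Neck detection}

All of our blow-up arguments rest on the following lemma.

\begin{lemma}[Neck detection (cf.\ \cite{HuSi,Ng})]\label{lem:detect}
Let $p_j\in\F_{r_j}$ and $\lambda_j\to\infty$ satisfy $|A|(p_j)/\lambda_j\to1$ and $\mu(p_j)\to m$, and let $0<s\le\e$. Suppose that
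\begin{enumerate}[\upshape(a)]
\item $\limsup\mu(q_j)\le m$ whenever $q_j\in\F_{r_j}$ and $|A|(q_j)\to\infty$; and
\item for large $j$, every point in the slice of $p_j$ with $\frac12\lambda_j\le|A|\le2\lambda_j$ can be traced back for time $s\lambda_j^{-2}$.
\end{enumerate}
Then $m\in\{0,1\}$. After parabolic rescaling by $\lambda_j$ about $p_j$, a subsequence of the flows converges locally smoothly, for $t\in(-s,0]$, to the shrinking $S^{n-m}\times\R^m$ with $|A|^{-2}=1-2t$.
\end{lemma}

\begin{proof}
We work in the rescaled flows, whose ambient curvatures tend to zero. Call a sequence of points $q_j$ in the slices of the $p_j$ \emph{good} if $|A|(q_j)\to1$ and $\mu(q_j)\to m$.

Let $q_j$ be good. By \eqref{eq:Lip}, $\frac12\le|A|\le2$ on $B(q_j,2\e)$ for large $j$. By (b) and Lemma \ref{lem:scales}(i), we obtain smooth flows on $B(q_j,2\e)\times[-s,0]$ with $\frac13<|A|<3$. By Proposition \ref{prop:uniform} and (F2), every subsequence of these has a limit flow in Euclidean space. On it $\mu\le m$ by (a), with equality at the base point at time $0$. Proposition \ref{prop:mu} and the strong maximum principle give
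\begin{equation}\label{eq:rigid}
\mu\equiv m,\qquad\cd A\equiv0,\qquad\hat A\equiv0 .
\end{equation}
In particular $|A|\equiv1$ at time $0$. It follows that every sequence of points in $B(q_j,\e)$ is good.

The sequence $p_j$ is good. By induction, so is every sequence at bounded distance from $p_j$. Hence, for each $R$ and large $j$, the flow is defined on $B(p_j,R)\times[-s,0]$ and satisfies $\frac13<|A|<3$ there. So (F2) provides a complete limit, which again satisfies \eqref{eq:rigid}. By (F3) its slices are round $S^{n-k}\times\R^k$, where $k=m\le m_0<2$. Finally, \eqref{eq:A} reduces to $\pd_t|A|^2=2|A|^4$.
\end{proof}

\subsection{The cylindrical estimate}

\begin{proposition}[Cylindrical estimate]\label{prop:cyl}
If $r_j\to0$, $p_j\in\F_{r_j}$ and $|A|(p_j)\to\infty$, then $\limsup\mu(p_j)\le1$.
\end{proposition}

\begin{proof}
Let $m$ be the supremum of $\limsup\mu(p_j)$ over all such sequences $(r_j,p_j)$. A diagonal argument gives one with $\mu(p_j)\to m$. Put $\lambda_j=\min\{|A|(p_j),r_j^{-1/2}\}$, so that $\lambda_j\to\infty$ and $r_j\lambda_j\to0$. By Lemma \ref{lem:scales}(iii) and the maximality of $m$, we may assume that $|A|(p_j)=\lambda_j$. Now apply Lemma \ref{lem:detect} with $s=\e$. Hypothesis (a) holds by the choice of $m$, and (b) by Lemma \ref{lem:scales}(ii). Hence $m\le1$.
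\end{proof}

\subsection{Excluding thin necks}

We come to the main step, which is the only place where the maximality in Definition \ref{def:flow} is used.

\begin{proposition}[No thin necks]\label{prop:thin}
There is $\eta>0$ such that, for all sufficiently small $r$, we have $\mu\le1-\eta$ at every point of $\F_r$ where $|A|\ge4L/r$.
\end{proposition}

\begin{proof}
Otherwise there are $r_j\to0$ and $p_j\in\F_{r_j}$ with $|A|(p_j)\ge4L/r_j$ and $\liminf\mu(p_j)\ge1$. By Lemma \ref{lem:scales}(iii) we may assume that $|A|(p_j)=4L/r_j$. By Proposition \ref{prop:cyl}, $\mu(p_j)\to1$, and hypothesis (a) of Lemma \ref{lem:detect} holds with $m=1$. We pass to subsequences freely.

Call a sequence $q_j\in\F_{r_j}$ \emph{$\rho$-cylindrical} if each $q_j$ lies in the last slice of a stage,
\[
\mu(q_j)\to1\qquad\text{and}\qquad r_j|A|(q_j)\to\frac{\sqrt{n-1}}{\rho}.
\]
Put $\rho_*=\frac{\sqrt{n-1}}{4L}$. By Lemma \ref{lem:scales}(ii), we can apply Lemma \ref{lem:detect} to $p_j$ with $\lambda_j=4L/r_j$ and $s=\e$. In the rescaled time a stage lasts $16L^2\theta=\e/2$. So the trajectory of $p_j$ meets the last slice of a stage at a rescaled time in $[-\e/2,0]$. This gives a $\rho_0$-cylindrical sequence with $\rho_*^2\le\rho_0^2\le(1+\e)\rho_*^2<1$. We now follow it back one stage at a time.

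\begin{claim}\label{claim:step}
Let $q_j$ be $\rho$-cylindrical with $\rho\ge\rho_*$. Then, along a subsequence:
\begin{enumerate}[(i)]
\item the slices of the $q_j$, based at $q_j$ and scaled by $r_j^{-1}$, converge locally smoothly to a cylinder of radius $\rho$;
\item $q_j$ can be traced back to a point $q_j'$ in the last slice of the preceding stage, and $q_j'$ is $\rho'$-cylindrical with $\rho'^2=\rho^2+2(n-1)\theta$;
\item the distance from $q_j'$ to the necks cut in that slice, divided by $r_j$, tends to infinity.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:step}]
Apply Lemma \ref{lem:detect} to $q_j$ with
\[
\lambda_j=\frac{\sqrt{n-1}}{\rho\,r_j}\qquad\text{and}\qquad s=\frac{(n-1)\theta}{\rho^2}\le\frac\e2 .
\]
Hypothesis (b) is automatic, because $s\lambda_j^{-2}=\theta r_j^2$ is the duration of the stage. This proves (i).

Let $q_j'$ be the point on the trajectory of $q_j$ in the first slice of its stage. In the rescaled flows we have $\frac13<|A|<3$ on $B(q_j,R)\times[-s,0]$ for each $R$ and large $j$. So the metrics there are uniformly equivalent and, by \eqref{eq:Lip}, $\mu$ and $|A|$ are uniformly Lipschitz in time. The convergence $\mu\to1$ and $|A|^{-2}\to1-2t$ therefore extends to $t=-s$, uniformly on balls of any fixed radius about $q_j'$. In the original scale this gives $r_j|A|(q_j')\to\sqrt{n-1}/\rho'$, where $\rho'^2=(1+2s)\rho^2$.

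By Lemma \ref{lem:cut}(iii), every point of a cap is within distance $Lr_j$ of a point where $\mu<\frac12$. Hence the distance from $q_j'$ to the caps, divided by $r_j$, tends to infinity. Also $q_j'$ is not at time $0$, since $|A|(q_j')\to\infty$. So $q_j'$ belongs to the preceding slice as well, which proves (ii).

If (iii) failed, a path of length $O(r_j)$ in that slice would join $q_j'$ to the central sphere of a cut neck. Stopped at the first such sphere it meets, this path would join $q_j'$ to a cap after the surgery. We have just excluded this.
\end{proof}

Applying the claim $i$ times gives a $\rho_i$-cylindrical sequence with $\rho_i^2=\rho_0^2+2(n-1)\theta i$. Since $\rho_0<1$ and $2(n-1)\theta<1$, there is $i\ge1$ with $1<\rho_i<2$. By part (i) for this sequence, its $j$-th point lies on a neck of radius $\rho_ir_j\in[r_j,2r_j]$ when $j$ is large. That neck has diameter at most $Lr_j$. By part (iii) for the previous sequence, it is disjoint from all the necks cut in its slice. So the family of cut necks was not maximal, a contradiction.
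\end{proof}

\section{Termination of surgically modified flows}

\begin{theorem}[Termination]\label{thm:term}
For all sufficiently small $r$, the flow $\F_r$ terminates after finitely many stages.
\end{theorem}

\begin{proof}
Fix $r$ as in Proposition \ref{prop:thin}. By construction, no component of a slice of $\F_r$ is diffeomorphic to $S^n$.

Suppose first that $|A|$ is unbounded on $\F_r$. Let $m$ be the upper limit of $\mu$ on $\F_r$ as $|A|\to\infty$. Then $m<1$ by Proposition \ref{prop:thin}. Choose $p_j\in\F_r$ with $\lambda_j=|A|(p_j)\to\infty$ and $\mu(p_j)\to m$. By the choice of $m$ and Lemma \ref{lem:scales}(ii), Lemma \ref{lem:detect} applies with $r_j=r$ and $s=\e$. It gives $m=0$ and a round sphere as limit. By (F2), the component of some $p_j$ is diffeomorphic to $S^n$, which is impossible.

So $|A|$ is bounded, and by (F1) no stage becomes singular. Suppose that there are infinitely many stages. Since $w$ is bounded and $\mu\le m_0<\frac n4$, Proposition \ref{prop:mu} gives
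\[
\heat\mu\le\langle V,\cd\mu\rangle-c\mu
\]
for some $c>0$. Together with Lemma \ref{lem:cut}(i), this yields $\mu\le m_0e^{-ct}$. Hence $|\mathring A|^2=Q_0-Q_\mu\to0$ uniformly as $t\to\infty$. By (F2), the last slices of the stages, with any base points, subconverge to a complete totally umbilic submanifold of $S_1^{n+\ell}$, that is, to a round $n$-sphere. Again some component is diffeomorphic to $S^n$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:term}, finitely many cuts turn $M$ into a disjoint union of standard spheres. A cut is undone by deleting the interiors of two disjoint smoothly embedded balls and identifying their boundaries by the identity of $S^{n-1}$. By the disc theorem \cite{Pa}, a smooth embedding of a closed $n$-ball in a connected $n$-manifold is unique up to ambient isotopy and a reflection of the ball. So undoing a cut either forms a connected sum of two components, or adds a summand $S^1\times S^{n-1}$ or $S^1\ttimes S^{n-1}$ to one component. Orientations do not affect these sums, because $S^n$ and $S^1\times S^{n-1}$ admit orientation-reversing diffeomorphisms. Induction on the number of cuts shows that $M$ has the stated form. Finally, a twisted summand makes $M$ non-orientable.
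\end{proof}

\end{document}
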